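\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal{K}}

\title{A Short Proof of Bubble Necessity in Tirole's Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{PhamToda2026a} refuted Proposition 1(c) of \citet{Tirole1985} and then
recovered its conclusion, a unique and asymptotically bubbly equilibrium, for
economies with enough initial capital and small dividends. This note gives a
short, self-contained proof of their theorem that uses only monotonicity and
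the intermediate value theorem. A single observation, that capital cannot fall
back through a given level, both prevents collapse and forces convergence. The
proof also strengthens the theorem: the lower bound on initial capital can be
any positive number below the golden rule level, and the matching bound on
dividends is explicit.
\end{abstract}

\section{Introduction}

\citet{Tirole1985} introduced a dividend-paying asset into an overlapping
generations economy with capital. Write $G$ for the growth rate of population,
$G_d$ for that of dividends, and $R$ for the steady-state interest rate of the
economy with no asset. According to his Proposition 1(c), when $R<G_d<G$ the
equilibrium is unique and carries a bubble that does not vanish relative to
the economy. \citet{PhamToda2026a} found that the claim can fail because
capital may collapse to zero. Their main theorem (Theorem 1) shows that it is
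true if initial capital is at least some $\kappa$ and detrended dividends are
at most some $\delta$.

Their proof has several layers. It imports three results from a companion
paper: an equilibrium exists, the equilibrium prices form an interval of
ordered paths, and every path has one of three kinds of long-run behavior.
These give uniqueness. It then constructs a bubbly path near the steady state
by linearizing the system and applying the implicit function theorem in
$\ell^\infty$. Finally, a comparison across initial conditions extends the
conclusion to larger capital stocks.

This note proves the theorem directly. It needs no classification of paths,
interval property, linearization, functional analysis, or comparison across
initial conditions, and it obtains existence from a one-dimensional shooting
argument. No result from the literature on bubbles is taken as given.

The idea is to look at one level of capital at a time. Take a level $a$ below
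the golden rule, where the interest rate exceeds $G$. Let $\pi(a)$ be the asset
price that holds capital constant at $a$, and let $\delta(a)$ be the dividend
that holds this price constant as well. Capital can fall through $a$ only if
the price exceeds $\pi(a)$. If dividends are at most $\delta(a)$, the asset
must then appreciate to match the return on capital. This keeps capital below
$a$, so the appreciation continues until the young cannot afford the asset.
Thus in equilibrium capital does not fall through $a$ (Lemma
\ref{lem:noreturn}). With $a=\kappa$, this excludes collapse. Because detrended
dividends vanish, the same reasoning applies at late dates to \emph{every}
level below the golden rule, and a mirror argument handles the levels above it.
Hence capital converges, and the rest of Theorem \ref{thm:main} follows in a
few lines.

\paragraph*{Related literature}

Monotone comparison of paths in this model is due to \citet{Tirole1985}, whose
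Lemmas 2 and 3 study convergence by distinguishing cases according to the
movement of the interest rate. Lemma \ref{lem:noreturn} below is a version of
the familiar phase diagram reasoning \citep[\S5.2]{BlanchardFischer1989}, and
its part (ii) is close to Tirole's argument. What shortens the proof is
comparing the path with all the points $(a,\pi(a))$, with the explicit
tolerance $\delta(a)$ for dividends. \citet{Bosi2018} study existence and
long-run behavior with nonstationary dividends, and \citet{HiranoToda2025}
prove bubble necessity under log utility for equilibria in which capital stays
away from zero. Besides the comment itself, the closest work is the current
version of its companion paper, \citet{PhamToda2026b}. It proves existence
without monotone saving, describes the whole equilibrium set, and derives a
threshold for initial capital, building on the interval property and the
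classification of paths. Its scope is much broader than that of this note.

Four standard or borrowed devices are used below, each with its proof. Shooting
on the initial condition is classical. The argument that the interest rate
cannot stay below dividend growth underlies the necessity results of
\citet{Wilson1981}, \citet{Tirole1985}, and \citet{HiranoToda2025}. The product
formula for the bubble is from \citet[Proposition 7]{Montrucchio2004}. The
price ratio argument for uniqueness is from \citet[Lemma A.3]{PhamToda2026a}.

\section{Tirole's model}

The setting is that of \citet[\S2]{PhamToda2026a}. Generation $t=0,1,\dotsc$
has size $G^t$, where $G>0$. Its members work when young and have utility
$U(c^y,c^o)$ over consumption in youth and old age. Facing the wage $w$ and the
gross interest rate $R$, they save the amount $s(w,R)\in[0,w]$ that maximizes
$U(w-s,Rs)$. Output per worker is $f(k)\ge0$, where $k$ is capital per worker,
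$f'>0>f''$, $f'(0)=\infty$, and $f'(\infty)<G$. The interest rate is
$R_t=f'(k_t)$ and the wage is $\omega(k_t)$, where
$\omega(k)\coloneqq f(k)-kf'(k)$. Note that $0<\omega\le f$ and $\omega$ is
increasing.

\begin{asmp}[Saving]\label{asmp:s}
$U$ is a twice differentiable, strictly quasi-concave utility function with the
Inada property. Saving responds to prices according to $s_w>0$ and $s_R\ge0$.
\end{asmp}

The proof of Theorem \ref{thm:main} uses only that $s$ is continuous, positive,
and weakly increasing in both arguments.

One unit of a long-lived asset pays dividends $D_t\ge0$ and trades at the price
$P_t\ge0$. Put $p_t\coloneqq P_t/G^t$, $d_t\coloneqq D_t/G^t$, and
$G_d\coloneqq\limsup_{t\to\infty}D_t^{1/t}$. When capital is $k$ today and $x$
tomorrow, the saving left over for the asset is
\begin{equation*}
    \Pi(k,x)\coloneqq s(\omega(k),f'(x))-Gx,\qquad k,x>0.
\end{equation*}
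Given $k_0>0$, an \emph{equilibrium} is a sequence $\{(k_t,p_t)\}_{t=0}^\infty$
with $k_t>0$ and $p_t\ge0$ that satisfies
\begin{subequations}\label{eq:system}
\begin{align}
    p_t&=\Pi(k_t,k_{t+1}), \label{eq:clear}\\
    p_{t+1}&=\frac{f'(k_{t+1})}{G}p_t-d_{t+1}. \label{eq:arb}
\end{align}
\end{subequations}
These are the market clearing condition and the no-arbitrage condition
$R_{t+1}P_t=P_{t+1}+D_{t+1}$, in per capita terms. The fundamental value is
$V_t\coloneqq\sum_{j>t}D_j/(R_{t+1}\dotsm R_j)$, and an equilibrium is
\emph{asymptotically bubbly} if $P_t>V_t$ for all $t$ and
$\liminf_{t\to\infty}p_t>0$.

By Assumption \ref{asmp:s}, \emph{$\Pi(k,x)$ is continuous, increasing in $k$,
and strictly decreasing in $x$}. In particular, $p_0$ determines the entire
path. Furthermore,
\begin{equation}
    \Pi(k,x)\le f(k)-Gx,\qquad
    \text{and $\Pi(k,x)>0$ for small $x$.} \label{eq:bounds}
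\end{equation}
The first inequality holds because $s(w,R)\le w$, and the second because
$\Pi(k,x)\ge s(\omega(k),f'(1))-Gx$ for $x\le1$.

\begin{lem}[Existence]\label{lem:exist}
Under Assumption \ref{asmp:s}, an equilibrium exists for every $k_0>0$ and
every dividend sequence.
\end{lem}

\section{Restoring Proposition 1(c) with explicit bounds}

Define
\begin{equation}
    \pi(k)\coloneqq\Pi(k,k),\qquad
    \delta(k)\coloneqq\left(\frac{f'(k)}{G}-1\right)\pi(k). \label{eq:delta}
\end{equation}
Thus $(k,\pi(k))$ would be a stationary solution of \eqref{eq:system} if the
detrended dividend were always $\delta(k)$. The steady states of the economy
with no asset form the set $\cK^*\coloneqq\{k>0:\pi(k)=0\}$. The remaining
hypotheses of \citet[Theorem 1]{PhamToda2026a} read as
follows.\footnote{They write $x=g(k,p)$ for the solution of $p=\Pi(k,x)$, so
their equation $k=g(k,p)$ is the same as $p=\pi(k)$.}

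\begin{asmp}[Bubbly steady state]\label{asmp:ss}
The golden rule level $k^*$, defined by $f'(k^*)=G$, satisfies
$p^*\coloneqq\pi(k^*)>0$.
\end{asmp}

\begin{asmp}[Bubble necessity condition]\label{asmp:nec}
$0<G_d<G$, and $f'(k)<G_d$ whenever $k\in\cK^*$.
\end{asmp}

Assumption \ref{asmp:nec} gives $\sum_t d_t<\infty$ by the root test. It also
places every zero of $\pi$ to the right of $k^*$. Since $\pi$ is continuous and
$\pi(k^*)>0$, it follows that $\pi>0$ on $(0,k^*]$, and therefore
\begin{equation}
    \delta(a)>0\quad\text{for all $a\in(0,k^*)$.} \label{eq:positive}
\end{equation}

The next lemma is the heart of the proof.

\begin{lem}[No return]\label{lem:noreturn}
Under Assumptions \ref{asmp:s}--\ref{asmp:nec}, every equilibrium has the
following properties.
\begin{enumerate}
    \item\label{item:low} If $0<a<k^*$, $k_T\ge a$, and $d_t\le\delta(a)$ for
    all $t>T$, then $k_t\ge a$ for all $t\ge T$.
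    \item\label{item:high} If $a\ge k^*$ and $k_T\le a<k_{T+1}$, then $k_t>a$
    for all $t>T$.
\end{enumerate}
\end{lem}

\begin{thm}[Bubble necessity]\label{thm:main}
Let Assumptions \ref{asmp:s}--\ref{asmp:nec} hold and take any
$\kappa\in(0,k^*)$. Whenever $k_0\ge\kappa$ and
$\sup_{t\ge1}d_t\le\delta(\kappa)$, the economy has exactly one equilibrium.
This equilibrium is asymptotically bubbly, and $(k_t,p_t)\to(k^*,p^*)$.
\end{thm}

\citet[Theorem 1]{PhamToda2026a} assert this conclusion for some
$\kappa\in(0,k^*)$ and some $\delta>0$. By \eqref{eq:positive}, Theorem
\ref{thm:main} contains their result, with a bound $\delta(\kappa)$ that
depends only on $\kappa$, $U$, $f$, and $G$. Because $\kappa$ is arbitrary,
small enough dividends make a bubble necessary from any initial capital stock.
This is consistent with their counterexample, where dividends are fixed first
and $\delta(k)\to0$ as $k\to0$. In the following example $\delta$ behaves in
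the opposite way.

\begin{exmp}[Cobb-Douglas economy]\label{exmp:CD}
Let $U=(1-\beta)\log c^y+\beta\log c^o$ and $f(k)=Ak^\alpha$, where
$\alpha,\beta\in(0,1)$ and $A>0$. Then $s=\beta w$. Setting
$R\coloneqq\alpha G/[\beta(1-\alpha)]$, we find
\begin{equation*}
    \pi(k)=Gk\left(\frac{f'(k)}{R}-1\right),\qquad
    \delta(k)=\frac{k\,(f'(k)-G)(f'(k)-R)}{R}.
\end{equation*}
So Assumptions \ref{asmp:s}--\ref{asmp:nec} hold if $R<G_d<G$. As $k\to0$, we
have $\delta(k)\sim(\alpha A)^2k^{2\alpha-1}/R$, which diverges if
$\alpha<1/2$. In that case, whatever $k_0$ and $\sup_t d_t$ may be, some
$\kappa$ meets the requirements of Theorem \ref{thm:main}. Hence for
$\alpha<1/2$, Tirole's Proposition 1(c) holds in this economy with no
restriction on initial capital or on the size of dividends.
\end{exmp}

The same argument also yields Theorem 2 of \citet{PhamToda2026a}.

\begin{cor}[Arbitrary dividends]\label{cor:arbitrary}
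In addition to Assumptions \ref{asmp:s}--\ref{asmp:nec}, let $\omega$ be
unbounded and let $(U_1/U_2)(c^y,c^o)\to0$ as $c^y\to\infty$ for each $c^o>0$.
Then, for the given dividend sequence, the conclusion of Theorem
\ref{thm:main} holds for all sufficiently large $k_0$.
\end{cor}

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:exist}}

For $k>0$ and real $p$, the equation $p=\Pi(k,x)$ has a solution $x>0$ exactly
when $p<\Pi(k,\epsilon)$ for some $\epsilon>0$, because $\Pi(k,\cdot)$
decreases strictly and continuously to $-\infty$. This is an open condition on
$(k,p)$. By \eqref{eq:bounds}, it holds if $p\le0$ and fails if $p\ge f(k)$.
The solution is unique, and it is continuous in $(k,p)$ because
$x\gtrless\epsilon$ according as $p\lessgtr\Pi(k,\epsilon)$.

Starting from any real $p_0$, solve \eqref{eq:system} forward, allowing
negative prices. Say that the path \emph{stops} at $t$ if \eqref{eq:clear} has
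no solution $k_{t+1}$. If a path reaches date $t$, then so do the paths from
nearby initial prices, and $(k_t,p_t)$ is continuous in $p_0$. Let
\begin{equation*}
    L\coloneqq\{p_0:\text{some $p_t$ is negative}\},\qquad
    H\coloneqq\{p_0:\text{the path stops}\}.
\end{equation*}
Then $-1\in L$ and $f(k_0)\in H$, and $L$ is open. The two sets are disjoint,
since a path never stops at a negative price and by \eqref{eq:arb} the next
price is again negative.

The set $H$ is also open. Indeed, if a path stops at $t$, then $p_t>0$, so
$f'(0)=\infty$ lets us choose $\epsilon>0$ with
\begin{equation*}
    p_t>\Pi(k_t,\epsilon),\qquad
    \frac{f'(\epsilon)}{G}p_t-d_{t+1}>f(\epsilon).
\end{equation*}
(The first inequality holds for every $\epsilon$.) Both inequalities persist on
nearby paths. If such a path does not stop at $t$, it has $k_{t+1}<\epsilon$ by
the first inequality and then $p_{t+1}>f(\epsilon)>f(k_{t+1})$ by the second,
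so it stops at $t+1$.

As the real line is connected, some $p_0$ belongs to neither $L$ nor $H$. Its
path is an equilibrium. \qed

\subsection{Proof of Lemma \ref{lem:noreturn}}

\ref{item:low} Suppose instead that $k_t\ge a>k_{t+1}$ for some $t\ge T$. Then
$p_t=\Pi(k_t,k_{t+1})>\Pi(a,a)$, so
\begin{equation}
    k_{t+1}<a\quad\text{and}\quad p_t>\pi(a). \label{eq:trap}
\end{equation}
Whenever \eqref{eq:trap} holds at a date $t\ge T$, \eqref{eq:arb} and
\eqref{eq:delta} give
\begin{equation}
    p_{t+1}-\pi(a)\ge\frac{f'(a)}{G}p_t-\delta(a)-\pi(a)
    =\frac{f'(a)}{G}\bigl(p_t-\pi(a)\bigr)>0. \label{eq:explode}
\end{equation}
Hence $\Pi(k_{t+1},k_{t+2})=p_{t+1}>\pi(a)\ge\Pi(k_{t+1},a)$, which means
$k_{t+2}<a$. So \eqref{eq:trap} holds at $t+1$, and by induction at all later
dates. Since $f'(a)>G$, \eqref{eq:explode} now gives $p_t\to\infty$. But
$p_{t+1}\le f(k_{t+1})<f(a)$ at these dates by \eqref{eq:bounds}, a
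contradiction.

\medskip\noindent
\ref{item:high} Here $p_T=\Pi(k_T,k_{T+1})<\Pi(a,a)$, so the reverse
inequalities $k_{t+1}>a$ and $p_t<\pi(a)$ hold at $t=T$. Whenever they hold,
$f'(k_{t+1})<G$, and so
\begin{equation*}
    \Pi(k_{t+1},k_{t+2})=p_{t+1}\le p_t<\pi(a)\le\Pi(k_{t+1},a).
\end{equation*}
Thus $k_{t+2}>a$ and $p_{t+1}<\pi(a)$, and the claim follows by induction. \qed

\subsection{Proof of Theorem \ref{thm:main}}

An equilibrium exists by Lemma \ref{lem:exist}. In every equilibrium
$k_t\ge\kappa$ for all $t$, by Lemma \ref{lem:noreturn}\ref{item:low} with
$a=\kappa$ and $T=0$. From here on, we use the bounds on $k_0$ and $d_t$ only
through the fact that every equilibrium has $\inf_t k_t>0$. Fix any
equilibrium.

\medskip\noindent
\emph{Step 1: capital converges.} Since $f'(\infty)<G$, there is $M\ge k_0$
with $f(M)\le GM$. By \eqref{eq:bounds} we have $Gk_{t+1}\le f(k_t)$, so
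$k_t\le M$ for all $t$. Suppose $\liminf k_t<a<\limsup k_t$ for some $a$. Then
$k_T\le a<k_{T+1}$ for infinitely many $T$. If $a\ge k^*$, apply Lemma
\ref{lem:noreturn}\ref{item:high}. If $a<k^*$, apply Lemma
\ref{lem:noreturn}\ref{item:low} from a late date at which capital exceeds $a$,
as we may because $d_t\to0$ and $\delta(a)>0$. In both cases $k_t\ge a$ for all
large $t$, which contradicts $\liminf k_t<a$. Therefore $k_t\to k$ for some
$k>0$, and $p_t\to\pi(k)$ by \eqref{eq:clear}.

\medskip\noindent
\emph{Step 2: the limit is $(k^*,p^*)$.} No arbitrage implies
$D_t\le P_t+D_t\le R_1\dotsm R_tP_0$. Taking $t$-th roots and using
$R_t\to f'(k)$, we get $G_d\le f'(k)$. Hence $\pi(k)\ne0$ by Assumption
\ref{asmp:nec}. In the limit, \eqref{eq:arb} becomes
$\pi(k)=(f'(k)/G)\pi(k)$, so $f'(k)=G$. Thus $(k_t,p_t)\to(k^*,p^*)$.

\medskip\noindent
\emph{Step 3: there is a bubble.} By \eqref{eq:arb}, a zero price would remain
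zero forever, so $p_t\to p^*>0$ implies $\inf_t p_t>0$. Hence
$\sum_t d_t/p_t<\infty$. Iterating $R_jP_{j-1}=P_j+D_j=P_j(1+d_j/p_j)$ gives
\begin{equation*}
    P_t-V_t=\lim_{T\to\infty}\frac{P_T}{R_{t+1}\dotsm R_T}
    =P_t\prod_{j>t}\left(1+\frac{d_j}{p_j}\right)^{-1}>0.
\end{equation*}
So the equilibrium is asymptotically bubbly.

\medskip\noindent
\emph{Step 4: uniqueness.} Take two equilibria $\{(k_t,p_t)\}$ and
$\{(k_t',p_t')\}$, labeled so that $\lambda\coloneqq p_0'/p_0\ge1$. The
inequalities $k_t'\le k_t$ and $p_t'\ge\lambda p_t$ hold at $t=0$. If they hold
at $t$, then $\Pi(k_t,k_{t+1}')\ge p_t'\ge p_t=\Pi(k_t,k_{t+1})$, so
$k_{t+1}'\le k_{t+1}$ and
\begin{equation*}
    p_{t+1}'\ge\frac{f'(k_{t+1})}{G}\lambda p_t-d_{t+1}\ge\lambda p_{t+1}.
\end{equation*}
They therefore hold for all $t$. By Step 2, $p^*\ge\lambda p^*$, so $\lambda=1$
and the two equilibria coincide. \qed

\subsection{Proof of Corollary \ref{cor:arbitrary}}

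As in \citet{PhamToda2026a}, the argument runs backward from a date after which
dividends are small. Fix $R,\sigma>0$. For large $w$, the quasi-concave
function $s\mapsto U(w-s,Rs)$ has a positive derivative at $s=\sigma$, because
$(U_1/U_2)(w-\sigma,R\sigma)<R$. Hence $s(w,R)\ge\sigma$ for large $w$. As
$\sigma$ is arbitrary and $\omega$ is unbounded, $\Pi(k,x)\to\infty$ as
$k\to\infty$ for each $x>0$.

In any equilibrium, if $t\ge1$ and $k_t\le x$, then
\begin{equation*}
    \Pi(k_{t-1},x)\le p_{t-1}=\frac{G(p_t+d_t)}{f'(k_t)}
    \le\frac{G(f(x)+d_t)}{f'(x)}.
\end{equation*}
So an upper bound on $k_t$ yields an upper bound on $k_{t-1}$ that depends
neither on $k_0$ nor on the equilibrium. Fix $a\in(0,k^*)$ and choose $T$ with
$d_t\le\delta(a)$ for all $t>T$. After $T$ backward steps we obtain a constant
$B$ such that $k_T\le a$ implies $k_0\le B$. If $k_0>B$, every equilibrium thus
has $k_T>a$, and so $\inf_t k_t>0$ by Lemma
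\ref{lem:noreturn}\ref{item:low}. Lemma \ref{lem:exist} and Steps 1--4 complete
the proof. \qed

\end{document}
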